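\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\mat}[1]{\mathsf{#1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cap}{\mathsf{C}}
\renewcommand{\Cap}{\mathsf{C}}

\title{The High-Power Sum Capacity of MIMO Gaussian Broadcast Channels with Feedback and Many Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, up to a term that vanishes at high power, the sum capacity of the multi-antenna Gaussian broadcast channel (BC) with perfect feedback, independent noises, and arbitrarily many receivers. The coding schemes are unrestricted. The result holds for every finite family of channel matrices, each of which may be used by any number of receivers. If the stacked matrices have rank $d$, then at power $P$ feedback adds exactly $\frac d2\log(e\log P)+o(1)$ nats to the dirty-paper sum capacity.

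For single-antenna terminals the sum capacity is $\frac12\log(eP\log P)+o(1)$, and we determine it to within $1/4$ nat at every power. It strictly exceeds, at every power, both the best sum rate of linear-feedback schemes and the feedback sum capacity of the dual multi-access channel (MAC). The excess tends to exactly $1/2$ nat, which is a factor $e$ in power. The MAC-BC duality known for linear-feedback schemes therefore fails for general schemes.

The new scheme uses feedback to find receivers whose noise happens to reinforce the transmitted codeword. It links many such receivers in a chain, so that one short transmission releases all their messages.
\end{abstract}

\section{Introduction}

Most of what is known about Gaussian networks with feedback comes from linear schemes in the style of Schalkwijk and Kailath \cite{SK}. For the MAC, such schemes achieve the two-user capacity region \cite{Oz}. They also achieve the sum capacity for any number of users with equal powers: the scheme is due to Kramer \cite{Kr02}, and the converse to Sula, Gastpar, and Kramer \cite{SGK}. Kramer later evaluated the limit of many users \cite{Kr21}.

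For the BC, linear schemes were given by Ozarow and Leung \cite{OL}, Kramer \cite{Kr02}, Elia \cite{Elia}, and Ardestanizadeh, Minero, and Franceschetti \cite{AMF}. Belhadj Amor, Steinberg, and Wigger \cite{BSW} proved that linear-feedback schemes achieve the same rates on a MIMO BC and on its dual MAC. It follows that the scheme of \cite{AMF} has the largest sum rate among linear schemes for the symmetric scalar BC. Both \cite{AMF} and \cite{BSW} leave open the sum capacity itself, and with it the question of whether duality holds for general schemes. With $K$ receivers, the linear sum rate stays bounded as $K\to\infty$, whereas the published upper bounds that we know of diverge.

This paper answers both questions when the number of receivers is unrestricted. For the scalar BC we give two bounds on the sum capacity. They differ by at most $1/4$ nat and meet at high power (Theorem~\ref{thm:scalar}). This identifies the exact asymptotic loss of linear feedback (Corollary~\ref{cor:dual}). We then obtain the high-power sum capacity, including its constant term, for arbitrary channel matrices (Theorem~\ref{thm:mimo}).

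The main work is in the achievability proof. Among very many receivers, some have noise that is aligned with the transmitted codeword, and these can decode far above capacity. The transmitter learns who they are only afterwards, so the codeword cannot depend on their messages. We therefore use its index as a one-time pad. The padded message becomes the index of the next block, and so on. Receivers undo the later pads with side information that was handed to them, at negligible cost, through even rarer noise events. Splitting the signal into many thin layers then reduces the effective noise variance from $1$ to about $1/\log P$.

Several ingredients have known antecedents. Coding over overheard packets is the basis of feedback schemes for erasure BCs \cite{GT,Wang}. Serving the most fortunate user is the idea of multiuser diversity \cite{KH}, although there the good fortune is known before transmission. Our estimate for decoding above capacity is the change of measure used for correct-decoding exponents \cite{DK}. Backward decoding is from \cite{WvdM}. The converse combines an auxiliary receiver and a telescoping sum, as in Gohari and Nair \cite{GN}, with reverse hypercontractivity, which Liu, van Handel, and Verd\'u \cite{LHV} used for converses. The choice of beams uses the optimality condition of Kiefer and Wolfowitz \cite{KW}.

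The results have limits. We do not find the exact capacity at finite power; at low power our bounds differ by a factor $4/3$. We also do not find the capacity for a given small $K$. The scheme needs an enormous number of receivers and is not practical.

Section~\ref{sec:prel} collects notation and two known tools. Sections~\ref{sec:BC} and~\ref{sec:MAC} describe the BC and the dual MAC. Section~\ref{sec:main} states the scalar results and presents the scheme, and Section~\ref{sec:mimo} treats multiple antennas. The main proofs are in Section~\ref{sec:proofs}.

\section{Notation and Preliminaries}\label{sec:prel}

Logarithms are natural, and $\Cap(x)\triangleq\frac12\log(1+x)$. We write $[N]=\{1,\dots,N\}$ and $\mathbb Z_B$ for the integers modulo $B$. Matrices are in the font $\mat A$, and $\preceq$ is the positive semidefinite order. The standard Gaussian law in any dimension is $\gamma$. We use the Donsker--Varadhan formula
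\begin{equation}\label{eq:DV}
D(\mu\|\nu)=\sup_f\Big\{\int f\,d\mu-\log\int e^f d\nu\Big\},
\end{equation}
where $f$ ranges over bounded measurable functions.

\begin{lemma}[Reverse hypercontractivity, Borell \cite{Borell}]\label{lem:borell}
Let $\lambda>1$. Let $N\sim\mathcal N(0,(1-\frac1\lambda)\mat I)$ and $N'\sim\mathcal N(0,\frac1\lambda\mat I)$ be independent. For every bounded measurable $f$,
\[
\lambda\log\E\big[e^{f(N+N')/\lambda}\big]\le \E\Big[\log\E\big[e^{f(N+N')}\mid N\big]\Big].
\]
\end{lemma}

\begin{lemma}[Successive dirty-paper coding \cite{Costa,CS}]\label{lem:dpc}
Fix real gains $g_{\sigma\sigma'}$ for $\sigma,\sigma'\in[T]$, and rates
\[
0<b_\sigma<\Cap\Big(\frac{g_{\sigma\sigma}^2}{1+\sum_{\sigma'>\sigma}g_{\sigma\sigma'}^2}\Big).
\]
There are random encoders that map indices $w_1,\dots,w_T$ of these rates to sequences $S_1,\dots,S_T\in\mathbb R^n$ with the following properties as $n\to\infty$, uniformly in the indices. First, $\frac1n\langle S_\sigma,S_{\sigma'}\rangle\to\mathbf 1\{\sigma=\sigma'\}$ in $L^1$. Second, $w_\sigma$ can be recovered from $\sum_{\sigma'}g_{\sigma\sigma'}S_{\sigma'}+Z$, with independent $Z\sim\gamma$, with probability tending to one.
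\end{lemma}

\section{MIMO Gaussian BC with Feedback}\label{sec:BC}

\subsection{Setup}

Receiver $k\in[K]$ observes
\[
Y_{k,t}=\mat H_kX_t+Z_{k,t},\qquad t\in[n].
\]
The $\mat H_k$ are fixed real matrices. The noise vectors are standard Gaussian and independent over $k$ and $t$. Receiver $k$ wants a private message $M_k$ of rate $R_k$. The messages are uniform, and independent of each other and of the noise. The input $X_t$ is an arbitrary function of all messages and all past outputs, subject to $\frac1n\sum_t\E\|X_t\|^2\le P$. The sum capacity is the supremum of $\sum_kR_k$ over rate tuples for which the probability of any decoding error can be made to vanish as $n\to\infty$, with $K$ fixed.

Fix matrices $\mat H_1,\dots,\mat H_m$, not all zero, and let each be used by the same number of receivers. We write $C_\infty(P)$ for the supremum of the sum capacity over this number. Adding receivers cannot reduce the sum capacity, so this supremum is a limit. By time sharing, $C_\infty$ is concave. It is finite by Proposition~\ref{prop:upper} ahead, and hence continuous on $(0,\infty)$. The \emph{scalar BC} is the case $m=1$, $\mat H_1=1$.

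\subsection{Previous Results}

Without feedback the sum capacity is \cite{VJG,VT}
\begin{equation}\label{eq:nofb}
C_{\rm nofb}(P)=\max_{\mat Q_j\succeq0:\ \sum_j\tr\mat Q_j\le P}\ \frac12\log\det\Big(\mat I+\sum_{j=1}^m\mat H_j^\T\mat Q_j\mat H_j\Big),
\end{equation}
however often the matrices are repeated.

For the scalar BC with feedback, the best linear sum rate is $\Cap(P\phi_K)$ \cite{AMF,BSW}. Here $\phi_K\in[1,K]$ solves
\[
(1+P\phi)^{K-1}=\Big(1+\frac PK\phi(K-\phi)\Big)^K.
\]
Letting the receivers cooperate gives the upper bound $\Cap(KP)$. For fixed $K$ the two agree asymptotically as $P\to\infty$. For fixed $P$ their difference diverges as $K\to\infty$. Nonlinear schemes for two receivers appear in \cite{SW,WW}.

\section{The Dual Gaussian MAC with Feedback}\label{sec:MAC}

The dual of the scalar BC is $Y_t=\sum_{k=1}^KX_{k,t}+Z_t$, with perfect feedback and total power $P$. Time sharing over permutations of the users shows that an equal power split is optimal. By \cite{Kr02,SGK}, the sum capacity over all schemes is therefore $\Cap(P\phi_K)$. By \cite{Kr21}, $\phi_\infty\triangleq\sup_K\phi_K$ is the unique solution in $[1,\infty)$ of
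\begin{equation}\label{eq:phi}
\phi=\Big(1+\frac1{P\phi}\Big)\log(1+P\phi),
\end{equation}
and $\phi_\infty\to1$ as $P\to0$. Equation \eqref{eq:phi} also gives $\phi_\infty/\log P\to1$ as $P\to\infty$. We put $C_{\rm lin}(P)\triangleq\Cap(P\phi_\infty)$. This is both the many-user feedback sum capacity of the MAC and the best many-receiver linear sum rate of the BC.

\section{Main Results}\label{sec:main}

\subsection{Sum Capacity of the Scalar BC}

Define
\[
\underline C(P)\triangleq\inf_{s>1}\Big\{\Cap(sP)+\frac{\Cap(P)}{s-1}\Big\},\qquad
\overline C(P)\triangleq\inf_{s>1}\Big\{\Cap(sP)+\frac{\Cap(sP)}{s-1}\Big\}.
\]

\begin{theorem}\label{thm:scalar}
For the scalar BC and every $P>0$,
\[
\underline C(P)\le C_\infty(P)\le\overline C(P)\le\underline C(P)+\tfrac14 .
\]
As $P\to\infty$, the difference $\overline C(P)-\underline C(P)$ tends to zero and
\[
C_\infty(P)=\tfrac12\log(eP\log P)+o(1).
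\]
\end{theorem}
\begin{proof}
The bounds are Propositions~\ref{prop:upper} and~\ref{prop:scalar} ahead. They are compared in Appendix~\ref{app:gap}.
\end{proof}

\begin{corollary}\label{cor:dual}
For every $P>0$ we have $C_\infty(P)>C_{\rm lin}(P)$. Moreover,
\[
\lim_{P\to\infty}\big(C_\infty(P)-C_{\rm lin}(P)\big)=\frac12,
\]
and as $P\to0$ all limit points of $C_\infty(P)/C_{\rm lin}(P)$ lie in $[3,4]$.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:dual}.
\end{proof}

Thus at every power, once $K$ is large enough, the BC has a larger feedback sum capacity than its dual MAC. At $P=10$, for example, the sum capacity without feedback is $1.20$ nats and $C_{\rm lin}=1.82$, while $C_\infty$ lies between $2.25$ and $2.46$.

The upper bound holds for every number of receivers and all channel matrices.

\begin{proposition}\label{prop:upper}
Let $\mat G\succ0$ satisfy $\mat H_k^\T\mat H_k\preceq\mat G$ for all $k$. For every $s>1$, the feedback sum capacity is at most
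\[
\frac s{s-1}\ \max_{\mat K\succeq0:\ \tr\mat K\le P}\ \frac12\log\det(\mat I+s\,\mat G\mat K).
\]
\end{proposition}
\begin{proof}
See Section~\ref{sec:pfupper}.
\end{proof}

\subsection{A Class of Nonlinear Feedback Schemes}\label{sec:scheme}

Fix nonzero vectors $h_1,\dots,h_r$ of the form $h_i=\mat H_{j(i)}^\T q_i$, with $\|q_i\|=1$. A receiver with matrix $\mat H_{j(i)}$ that keeps only $q_i^\T Y_t$ observes $h_i^\T X_t$ in unit-variance noise. We call it a \emph{class-$i$ receiver}. The scheme has $T$ \emph{streams}, and $[T]$ is partitioned into sets $\mathcal T_1,\dots,\mathcal T_r$, one for each class.

\begin{definition}\label{def:ens}
A \emph{block ensemble} with positive parameters $\{\alpha_i\}$, $\{b_\sigma\}$, $\{f_\sigma\}$ consists, for each $n$, of a random codebook $\Omega$. Without using feedback, it maps indices
\[
a_i\in[\lceil e^{n\alpha_i}\rceil],\quad i\in[r],\qquad\qquad w_\sigma\in\mathbb Z_{B_\sigma},\quad B_\sigma\triangleq\lceil e^{nb_\sigma}\rceil,\quad\sigma\in[T],
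\]
to $n$ channel inputs. The following hold as $n\to\infty$, uniformly in the indices.
\begin{enumerate}
\item[(P1)] The expected power per channel use is at most $P+o(1)$.
\item[(P2)] A class-$i$ receiver that is given $\{w_\sigma\}_{\sigma\in\mathcal T_i}$ recovers $a_i$ with probability tending to one.
\item[(P3)] For each $\sigma\in\mathcal T_i$ there is a decoder $\psi_\sigma$ for a class-$i$ receiver that is given $\{w_{\sigma'}:\sigma'\in\mathcal T_i,\ \sigma'<\sigma\}$. Outside a set of codebooks of vanishing probability, its conditional probability given $\Omega$ of recovering $w_\sigma$ is at least $e^{-nf_\sigma}$.
\end{enumerate}
\end{definition}

Property (P3) asks only for an exponentially small probability of success, so $b_\sigma$ may be far above capacity. Nevertheless, these rates can be delivered reliably.

\begin{proposition}\label{prop:chain}
If a block ensemble satisfies $\sum_{\sigma\in\mathcal T_i}f_\sigma<\alpha_i$ for every $i$, then $C_\infty(P)\ge\sum_{\sigma=1}^Tb_\sigma$.
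\end{proposition}

We describe the inner code here and analyze it in Section~\ref{sec:pfchain}. Fix a number of blocks $L$. Choose $\epsilon>0$ with $\sum_{\sigma\in\mathcal T_i}(f_\sigma+\epsilon)<\alpha_i$ for all $i$, and put $N_\sigma\triangleq\lceil e^{n(f_\sigma+\epsilon)}\rceil$. All codebooks are known to all terminals.

Each pair $(\ell,\sigma)$, with $\ell\in[L]$ and $\sigma\in\mathcal T_i$, has its own \emph{pool} of class-$i$ receivers. Every receiver in this pool has an independent uniform message in $\mathbb Z_{B_\sigma}$ and a fixed \emph{label} in $[N_\sigma]$. The pool sizes are specified below. Pool $(\ell',\sigma')$ \emph{precedes} pool $(\ell,\sigma)$ if $\ell'>\ell$, or if $\ell'=\ell$ and $\sigma'<\sigma$. Note that the pools of later blocks come first.

\subsubsection{Distributing side information}
The pools are treated in this order, and each receives a \emph{table} $\mu_{\ell,\sigma}\colon[N_\sigma]\to\mathbb Z_{B_\sigma}$. When pool $(\ell,\sigma)$ is treated, the list of all preceding tables is known to the transmitter. This list takes at most $Q$ values, where $Q$ does not depend on the pool sizes. The transmitter maps it to a phase $\theta\in\frac{2\pi}Q\mathbb Z_Q$. It then sends $\sqrt P\cos\theta$ and $\sqrt P\sin\theta$ along the unit vector $h_i/\|h_i\|$, in two channel uses.

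A receiver in the pool is \emph{active} if its pair of outputs has norm at least $\tau$. The probability $p>0$ of being active does not depend on $\theta$. Given that the norm is $\rho$, the received phase $\varphi$ has density proportional to
\[
\exp\big(\sqrt P\,\|h_i\|\,\rho\cos(\varphi-\theta)\big).
\]
Hence the probability that an active receiver decodes the list wrongly tends to zero as $\tau\to\infty$. Fix $\tau$ so that this probability is at most $1/(n(n^2+1)N_\sigma)$. Then give each label to exactly $\lceil n^2/p\rceil$ receivers. This fixes the size of the pool.

Through feedback the transmitter knows which receivers are active. The first active receiver with label $j$ is the \emph{representative} of that label, and $\mu_{\ell,\sigma}(j)$ is its message. If there is no such receiver, $\mu_{\ell,\sigma}(j)=0$.

\subsubsection{The chain}
Blocks $\ell=1,\dots,L$ use independent codebooks from the ensemble. Block $\ell$ carries indices $\{A_{\ell,i}\}$ and $\{W_{\ell,\sigma}\}$, which are arbitrary constants for $\ell=1$.

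After block $\ell$, for each $\sigma$, the transmitter runs $\psi_\sigma$ on the fed-back outputs of every representative in pool $(\ell,\sigma)$. In doing so it supplies the true indices $W_{\ell,\sigma'}$, $\sigma'<\sigma$. Let $J_{\ell,\sigma}$ be the smallest label whose representative recovers $W_{\ell,\sigma}$, or $1$ if there is none. The transmitter sets
\begin{equation}\label{eq:chain}
W_{\ell+1,\sigma}=W_{\ell,\sigma}+\mu_{\ell,\sigma}(J_{\ell,\sigma})\pmod{B_\sigma}.
\end{equation}
It also encodes $\{J_{\ell,\sigma}\}_{\sigma\in\mathcal T_i}$ injectively in $A_{\ell+1,i}$. This is possible for large $n$ by the choice of $\epsilon$.

\subsubsection{Termination}
For each class $i$ in turn, the transmitter sends $\{W_{L+1,\sigma},J_{L,\sigma}\}_{\sigma\in\mathcal T_i}$ with a random point-to-point code of power $P$ and rate below capacity. In total this takes $cn$ channel uses, where the integer $c$ does not depend on $L$ or $n$.

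\subsubsection{Decoding}
Inactive receivers output an erasure. An active receiver in pool $(\ell,\sigma)$, $\sigma\in\mathcal T_i$, decodes the termination message and works backwards through $\ell'=L,\dots,\ell+1$. At step $\ell'$ it has $W_{\ell'+1,\sigma'}$ and $J_{\ell',\sigma'}$ for all $\sigma'\in\mathcal T_i$. From its tables and \eqref{eq:chain} it computes the $W_{\ell',\sigma'}$. It then decodes $A_{\ell',i}$ by (P2), which gives the $J_{\ell'-1,\sigma'}$.

It ends with estimates of $W_{\ell+1,\sigma'}$ and $J_{\ell,\sigma'}$, $\sigma'\in\mathcal T_i$. If its estimate of $J_{\ell,\sigma}$ is not its own label, it outputs an erasure. Otherwise it computes $W_{\ell,\sigma'}$ for $\sigma'<\sigma$ in $\mathcal T_i$ from its tables, and applies $\psi_\sigma$ to block $\ell$ to get $\hat W_{\ell,\sigma}$. It outputs $W_{\ell+1,\sigma}-\hat W_{\ell,\sigma}$.

\medskip
For the scalar BC, an ensemble built from many thin superposition layers gives the following.

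\begin{proposition}\label{prop:scalar}
For the scalar BC, $C_\infty(P)\ge\underline C(P)$.
\end{proposition}
\begin{proof}
See Section~\ref{sec:pfscalar}.
\end{proof}

\section{Extension: Arbitrary Channel Matrices}\label{sec:mimo}

\begin{theorem}\label{thm:mimo}
Let $\mat H_1,\dots,\mat H_m$ be arbitrary, and let $d\ge1$ be the rank of the matrix obtained by stacking them. As $P\to\infty$,
\[
C_\infty(P)=C_{\rm nofb}(P)+\frac d2\log(e\log P)+o(1).
\]
\end{theorem}
\begin{proof}
See Section~\ref{sec:pfmimo}.
\end{proof}

At high power, feedback from many receivers is thus equivalent to multiplying the power by $e\log P$. This factor is the same for all channel matrices and all numbers of antennas.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:upper}}\label{sec:pfupper}

Put $\lambda\triangleq s/(s-1)$, so that $1-1/\lambda=1/s$.

\begin{lemma}\label{lem:swap}
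Let $(A,\Gamma,X,Z)$ have any joint law, with $A$ finite and with $X,Z$ vectors of the same dimension. Let $N\sim\mathcal N(0,\mat I/s)$ be independent of them. Then
\[
I(A;X+Z\mid\Gamma)\le I(A;X+N\mid\Gamma)+\lambda\,\E\,D(P_{Z|A,\Gamma,X}\|\gamma).
\]
\end{lemma}
\begin{proof}
Condition throughout on a value of $\Gamma$. Let $N'\sim\mathcal N(0,\mat I/\lambda)$ be independent of everything else. Let $\nu$ be the law of $X+N$ and $\nu'$ the law of $X+N+N'$. For bounded $f$ put $g(v)\triangleq\log\E e^{f(v+N')}$, so that $\int e^gd\nu=\int e^fd\nu'$. By \eqref{eq:DV} and then Lemma~\ref{lem:borell},
\begin{align*}
\E[f(x+Z)\mid A=a,X=x]&\le\lambda D(P_{Z|a,x}\|\gamma)+\lambda\log\E e^{f(x+N+N')/\lambda}\\
&\le\lambda D(P_{Z|a,x}\|\gamma)+\E g(x+N).
\end{align*}
Average over $x$ given $a$, and apply \eqref{eq:DV} to $g$:
\[
\E[f(X+Z)\mid a]-\log\int e^fd\nu'\le D(P_{X+N|a}\|\nu)+\lambda\,\E\big[D(P_{Z|a,X}\|\gamma)\mid a\big].
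\]
The supremum of the left side over $f$ is $D(P_{X+Z|a}\|\nu')$. Average over $a$, and use $I(A;X+Z)\le\E D(P_{X+Z|A}\|\nu')$.
\end{proof}

Fix a code of blocklength $n$. Write $M=(M_k)_k$, $Z_t=(Z_{k,t})_k$, and $F_t=(M,Z_1,\dots,Z_t)$. Introduce an auxiliary output
\[
V_t=X_t+N_t,
\]
where the $N_t\sim\mathcal N(0,(s\mat G)^{-1})$ are i.i.d.\ and independent of $F_n$. This output is not fed back.

Let $\Gamma_{k,t}\triangleq(Y_k^{t-1},V_{t+1}^n)$. Telescoping the quantities $I(M_k;Y_k^t,V_{t+1}^n)$ gives
\begin{equation}\label{eq:tel}
I(M_k;Y_k^n)-I(M_k;V^n)=\sum_{t=1}^n\big[I(M_k;Y_{k,t}\mid\Gamma_{k,t})-I(M_k;V_t\mid\Gamma_{k,t})\big].
\end{equation}
The noise $N_t$ is independent of $(M_k,\Gamma_{k,t},X_t,Z_{k,t})$, and $\mat H_kN_t$ has covariance at most $\mat I/s$. So $\mat H_kX_t$ plus independent $\mathcal N(0,\mat I/s)$ noise is a degraded version of $V_t$. By Lemma~\ref{lem:swap} and $Z_{k,t}\sim\gamma$, the $t$-th term of \eqref{eq:tel} is at most
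\[
\lambda I(Z_{k,t};M_k,\Gamma_{k,t},X_t)\le\lambda I(Z_{k,t};F_{t-1},V^n).
\]
The inequality holds because $M_k$, $Y_k^{t-1}$, and $X_t$ are functions of $F_{t-1}$.

The $Z_{k,t}$ are independent of each other and of $F_{t-1}$. Hence
\[
\sum_kI(Z_{k,t};F_{t-1},V^n)\le I(Z_t;V^n\mid F_{t-1}).
\]
Likewise, $\sum_kI(M_k;V^n)\le I(M;V^n)$. Summing \eqref{eq:tel} over $k$ now gives
\[
\sum_kI(M_k;Y_k^n)\le I(M;V^n)+\lambda I(Z^n;V^n\mid M)\le\lambda I(F_n;V^n)=\lambda\big(h(V^n)-h(N^n)\big).
\]
The Gaussian maximum-entropy bound, concavity of $\log\det$, and Fano's inequality complete the proof.

\subsection{Proof of Proposition~\ref{prop:chain}}\label{sec:pfchain}

Fix a pool $(\ell,\sigma)$, and let $n\to\infty$ with $L$ fixed. We use the following property of the encoder. It looks at the outputs of this pool only in the two channel uses addressed to the pool and in block $\ell$. The noise of the pool's receivers after block $\ell$ is therefore independent of the entire input sequence and of all earlier noise.

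For a receiver $k$ in the pool with output $\hat M_k$, let
\[
p_k\triangleq\Pr[\hat M_k=M_k],\qquad q_k\triangleq\Pr[\hat M_k\text{ is not an erasure}].
\]

\subsubsection{Some receiver succeeds}
Let $n_j$ be the number of active receivers with label $j$. It is binomial, with mean in $[n^2,n^2+1]$. So the probability that some label has no representative is at most $N_\sigma e^{-n^2}\to0$. By the choice of $\tau$, the expected number of active receivers with a wrong list of tables is at most $1/n$.

In each block, the indices are independent of that block's codebook, so (P1)--(P3) apply. Suppose every label has a representative. Their noises in block $\ell$ are i.i.d.\ and independent of that block's input. By (P3), the probability that $\psi_\sigma$ fails for all of them is at most
\[
o(1)+(1-e^{-nf_\sigma})^{N_\sigma}\le o(1)+\exp(-e^{n\epsilon})\to0.
\]
The representative of $J_{\ell,\sigma}$ is determined at the end of block $\ell$, so its later noise has the ordinary law. With probability tending to one it decodes the termination message and, by (P2), completes all of its at most $L$ backward steps correctly. By \eqref{eq:chain} it then outputs its own message. Hence
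\begin{equation}\label{eq:p}
\sum_kp_k\ge1-o(1).
\end{equation}

\subsubsection{Few receivers give an output}
Condition on all codebooks, all messages, the entire input sequence, and all noise up to the end of block $\ell$. Consider the active receivers of the pool that have the correct list of tables. Each estimates $J_{\ell,\sigma}$ by applying the same function to its outputs after block $\ell$. These outputs have the same conditional law for all of them. So their estimates have a common conditional law $\pi$.

The conditional expected number of these receivers whose estimate equals their own label is at most $\sum_j\pi(j)n_j\le\max_jn_j$. Also,
\[
\E\max_jn_j\le\log\sum_j\E e^{n_j}\le\log N_\sigma+(e-1)(n^2+1).
\]
Receivers with a wrong list contribute at most $1/n$ in expectation. Therefore
\begin{equation}\label{eq:q}
\sum_kq_k=O(n^2).
\end{equation}

\subsubsection{Mutual information}
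Apply \eqref{eq:DV} to the joint law of $(M_k,\hat M_k)$ and the product of its marginals, with the function $\log(B_\sigma/n^2)\,\mathbf 1\{\hat M_k=M_k\}$. Under the product law, the event $\hat M_k=M_k$ has probability $q_k/B_\sigma$. Thus
\[
I(M_k;\hat M_k)\ge p_k\log(B_\sigma/n^2)-q_k/n^2 .
\]
By \eqref{eq:p} and \eqref{eq:q}, the sum over the pool is at least $nb_\sigma-o(n)$. The inner code occupies $n(L+c)+2LT$ channel uses. Summed over all pools, the mutual information per channel use is therefore at least
\begin{equation}\label{eq:rate}
\frac L{L+c}\sum_\sigma b_\sigma-o(1).
\end{equation}

\subsubsection{Outer code}
Let $P'>P$. Fix $n$ so large that the inner code has expected power below $P'$. This fixes a finite set of receivers.

Repeat the inner code many times, with fresh codebooks each time. Give each receiver an independent random outer code with i.i.d.\ uniform symbols. In this ensemble, receiver $k$ sees the memoryless channel $M_k\mapsto\hat M_k$. All rates below $I(M_k;\hat M_k)$ per repetition are thus achieved simultaneously, with vanishing average error probability.

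By Markov's inequality, the power is at most $P'$ on a set of codes whose probability is bounded away from zero. So there are deterministic codes that meet the power constraint and have vanishing error probability. Hence \eqref{eq:rate} is a lower bound on $C_\infty(P')$. Let $n\to\infty$, then $L\to\infty$, and then $P'\downarrow P$.

\subsection{Proof of Proposition~\ref{prop:scalar}}\label{sec:pfscalar}

The next lemma is how we verify (P3).

\begin{lemma}\label{lem:tilt}
Let $U\in\mathbb R^n$ be determined by the codebook and the indices, with $\|U\|^2/(2n)\to f$ in probability. Suppose that a decoder succeeds with probability tending to one when the noise $Z\sim\gamma$ is replaced by $Z+U$. Then, with noise $Z$, it satisfies (P3) with exponent $f+\epsilon$, for every $\epsilon>0$.
\end{lemma}
\begin{proof}
Given $\Omega$, let $\mathcal A$ be the set of noise vectors on which the decoder succeeds. At the point $Z+U$, the density of $\mathcal N(U,\mat I)$ with respect to $\gamma$ is $e^\Lambda$, where $\Lambda=\langle U,Z\rangle+\|U\|^2/2$. Therefore
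\[
\gamma(\mathcal A)\ge e^{-n(f+\epsilon/2)}\Pr\big[Z+U\in\mathcal A,\ \Lambda\le n(f+\epsilon/2)\mid\Omega\big].
\]
Since $\Lambda/n\to f$ in probability, the last factor has mean tending to one. It thus exceeds $1/2$ with probability tending to one.
\end{proof}

A layer that sees interference power $u$ will be amplified by the factor $1+\beta_s(u)$, where
\[
\beta_s(u)\triangleq\frac{s-1}{1+su},\qquad s>1.
\]
Direct integration gives, for $S>0$,
\begin{align}
D(s,S)&\triangleq\int_0^S\frac{\beta_s(u)^2}2\,du=\frac{(s-1)^2S}{2(1+sS)},\label{eq:D}\\
F(s,S)&\triangleq\int_0^S\frac{(1+\beta_s(u))^2}{2(1+u)}\,du=\Cap(sS)+\frac s{s-1}D(s,S).\label{eq:F}
\end{align}
The function $D(\cdot,S)$ increases from $0$ to $\infty$. Let $s^\star$ solve $D(s^\star,P)=\Cap(P)$. The derivative of $\Cap(sP)+\Cap(P)/(s-1)$ in $s$ is $(D(s,P)-\Cap(P))/(s-1)^2$. So $s^\star$ attains the infimum in $\underline C(P)$, and
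\begin{equation}\label{eq:lowerF}
\underline C(P)=F(s^\star,P)-\Cap(P).
\end{equation}

Fix $s\in(1,s^\star)$ and use a single class. Put
\[
\delta\triangleq P/T,\qquad u_\sigma\triangleq(T-\sigma)\delta,\qquad\beta_\sigma\triangleq\beta_s(u_\sigma).
\]
Split the index $a$ into parts $a^{(1)},\dots,a^{(T)}$, and send
\[
\sum_{\sigma=1}^Tx_\sigma(a^{(\sigma)},w_\sigma),
\]
where all codewords have i.i.d.\ $\mathcal N(0,\delta)$ entries. For small $\epsilon>0$, choose the rates $\alpha^{(\sigma)}$ of $a^{(\sigma)}$ and $b_\sigma$ of $w_\sigma$ so that
\[
\alpha^{(\sigma)}=\Cap\Big(\frac\delta{1+u_\sigma+s^2\delta}\Big)-\epsilon,\qquad
\alpha^{(\sigma)}+b_\sigma=\Cap\Big(\frac{(1+\beta_\sigma)^2\delta}{1+u_\sigma}\Big)-\epsilon .
\]
These rates are positive. Property (P1) is clear. Property (P2) holds by successive decoding of $a^{(1)},a^{(2)},\dots$, given all the $w_\sigma$.

The decoder $\psi_\sigma$ first decodes and subtracts layers $1,\dots,\sigma-1$ successively, using their known indices $w_{\sigma'}$. It then decodes the pair $(a^{(\sigma)},w_\sigma)$ as the nearest point of the $\sigma$-th codebook scaled by $1+\beta_\sigma$.

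Suppose that the noise is $Z+U$ with $U=\beta_\sigma x_\sigma(a^{(\sigma)},w_\sigma)$. Then layer $\sigma$ arrives multiplied by $1+\beta_\sigma\le s$. Each layer $\sigma'<\sigma$ sees i.i.d.\ Gaussian noise and interference of variance at most $1+u_{\sigma'}+s^2\delta$. Layer $\sigma$ sees variance $1+u_\sigma$. Every step is thus below the capacity of its Gaussian channel, and $\psi_\sigma$ succeeds with probability tending to one. Lemma~\ref{lem:tilt} gives (P3) with $f_\sigma=\beta_\sigma^2\delta/2+\epsilon$.

Take $\epsilon=o(1/T)$ and let $T\to\infty$. The Riemann sums converge:
\[
\sum_\sigma\alpha^{(\sigma)}\to\Cap(P),\qquad\sum_\sigma f_\sigma\to D(s,P)<\Cap(P),\qquad\sum_\sigma b_\sigma\to F(s,P)-\Cap(P).
\]
Proposition~\ref{prop:chain} yields $C_\infty(P)\ge F(s,P)-\Cap(P)$. Let $s\uparrow s^\star$ and use \eqref{eq:lowerF}.

\subsection{Proof of Theorem~\ref{thm:mimo}}\label{sec:pfmimo}

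Projecting the input on the span of the rows of the $\mat H_j$, we may assume that it has dimension $d$.

\subsubsection{Normalization}
Let $\mat M\succ0$ maximize the determinant among the matrices $\sum_j\mat H_j^\T\mat Q_j\mat H_j$ with $\mat Q_j\succeq0$ and $\sum_j\tr\mat Q_j=1$. By \eqref{eq:nofb} and compactness,
\begin{equation}\label{eq:nofbhigh}
C_{\rm nofb}(P)=\tfrac12\log\det(P\mat M)+o(1).
\end{equation}
Put $\mat G\triangleq d\,\mat M$. For $h=\mat H_j^\T q$ with $\|q\|=1$, the derivative of $\log\det$ at $\mat M$ in the direction $hh^\T-\mat M$ cannot be positive. This says that $h^\T\mat G^{-1}h\le1$. Hence $\mat H_j^\T\mat H_j\preceq\mat G$ for all $j$.

Diagonalizing the optimal $\mat Q_j$ gives $\mat G=\sum_{i=1}^rc_ih_ih_i^\T$. Here the $h_i$ are of the form used in Section~\ref{sec:scheme}, $c_i>0$, and $\sum_ic_i=d$. The vectors $v_i\triangleq\mat G^{-1/2}h_i$ have norm at most one and satisfy
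\begin{equation}\label{eq:john}
\sum_{i=1}^rc_iv_iv_i^\T=\mat I.
\end{equation}
Taking traces shows that all of them have norm exactly one.

\subsubsection{Converse}
Apply Proposition~\ref{prop:upper} with this $\mat G$ and with $s=\log P$. By the inequality of arithmetic and geometric means,
\[
\det(\mat I+s\mat G\mat K)=\det\mat G\cdot\det(\mat G^{-1}+s\mat K)\le\det\mat M\cdot(\tr\mat G^{-1}+sP)^d .
\]
Therefore
\[
C_\infty(P)\le\Big(1+\frac1{s-1}\Big)\Big(\tfrac12\log\det(P\mat M)+\frac d2\log s+o(1)\Big)
=\tfrac12\log\det(P\mat M)+\frac d2\log(e\log P)+o(1).
\]

\subsubsection{Achievability}
We design $\tilde X=\mat G^{1/2}X$. A class-$i$ receiver observes $v_i^\T\tilde X$ in unit noise. The power constraint holds if $\tilde X$ has covariance at most $P\mat M$, because then $X$ has covariance at most $(P/d)\mat I$.

Fix $S>0$, let $P$ be large, and let $T'$ be an integer. We use Lemma~\ref{lem:dpc} with two groups of rank-one layers. The \emph{outer} layers are encoded first and carry the indices $a_i$. The \emph{inner} layers are encoded afterwards, carry the indices $w_\sigma$, and have total covariance $S\mat I$.

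\emph{Outer layers.} Put $\mat A_\star\triangleq(1+S)(\mat I+P\mat M)^{-1}$, and let $\eta=O(1/P)$ be its largest eigenvalue. Start from
\[
\mat A_0\triangleq\mat A_\star+(1-\eta)\mat I\preceq\mat I.
\]
Let $i$ cycle $T'$ times through $[r]$, and at step $l$ put
\[
\mat A_l\triangleq\mat A_{l-1}-\frac{(1-\eta)c_i}{T'}v_iv_i^\T .
\]
By \eqref{eq:john}, the last of these matrices is $\mat A_\star$. Layer $l$ serves the class $i$ of step $l$ and has the rank-one covariance $(1+S)(\mat A_l^{-1}-\mat A_{l-1}^{-1})$. The layers are encoded in order of decreasing $l$. Their total covariance is
\[
(1+S)(\mat A_\star^{-1}-\mat A_0^{-1})\preceq P\mat M-S\mat I,
\]
so (P1) holds.

At a class-$i$ receiver, the noise and all layers encoded after layer $l$ have total variance
\[
1+S+(1+S)\,v_i^\T(\mat A_{l-1}^{-1}-\mat A_0^{-1})v_i\le(1+S)\,v_i^\T\mat A_{l-1}^{-1}v_i .
\]
Layer $l$ therefore supports every rate below
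\[
\frac12\log\frac{v_i^\T\mat A_l^{-1}v_i}{v_i^\T\mat A_{l-1}^{-1}v_i}
=-\frac12\log\Big(1-\frac{(1-\eta)c_i}{T'}\,v_i^\T\mat A_{l-1}^{-1}v_i\Big),
\]
where the equality is the Sherman--Morrison formula. As $T'\to\infty$, the total for class $i$ converges to
\[
\bar\alpha_i\triangleq\frac{c_i}2\int_0^{1-\eta}v_i^\T(\mat A_\star+z\mat I)^{-1}v_i\,dz
=\frac{c_i}2\,v_i^\T\log\big(\mat I+(1-\eta)\mat A_\star^{-1}\big)v_i .
\]
Thus (P2) holds for any $\alpha_i<\bar\alpha_i$ once $T'$ is large. As $P\to\infty$ with $S$ fixed, using \eqref{eq:john} for the sum,
\begin{equation}\label{eq:alpha}
\bar\alpha_i=\frac{c_i}2\log P+O(1),\qquad
\sum_i\bar\alpha_i=\frac12\log\det(P\mat M)-\frac d2\log(1+S)+o(1).
\end{equation}

\emph{Inner layers.} Put $\delta\triangleq S/T'$, and fix numbers $s_i>1$. There is one stream for each pair $\sigma=(l,i)\in[T']\times[r]$, and the streams are encoded in order of increasing $l$. Stream $(l,i)$ belongs to $\mathcal T_i$ and contributes $\sqrt{\delta c_i}\,v_iS_\sigma$ to $\tilde X$. By \eqref{eq:john}, the total covariance is $S\mat I$. The streams encoded after $(l,i)$ cause interference of power at most $u_l+\delta$, where $u_l\triangleq(T'-l)\delta$.

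Let $\beta_\sigma\triangleq\beta_{s_i}(u_l)$. In Lemma~\ref{lem:dpc}, design stream $\sigma$ for a fictitious receiver. It has the gains of class $i$, except that the gain of stream $\sigma$ itself is multiplied by $1+\beta_\sigma$. This is a class-$i$ receiver whose noise is shifted by $U=\beta_\sigma\sqrt{\delta c_i}\,S_\sigma$. Lemmas~\ref{lem:dpc} and~\ref{lem:tilt} give (P3) with
\[
b_\sigma=\Cap\Big(\frac{(1+\beta_\sigma)^2\delta c_i}{1+u_l+\delta}\Big)-\epsilon,\qquad
f_\sigma=\frac{\beta_\sigma^2\delta c_i}2+\epsilon .
\]
Take $\epsilon=o(1/T')$ and let $T'\to\infty$. Then
\[
\sum_{\sigma\in\mathcal T_i}b_\sigma\to c_iF(s_i,S),\qquad\sum_{\sigma\in\mathcal T_i}f_\sigma\to c_iD(s_i,S).
\]

\emph{Conclusion.} Proposition~\ref{prop:chain} gives $C_\infty(P)\ge\sum_ic_iF(s_i,S)$ whenever $c_iD(s_i,S)<\bar\alpha_i$ for all $i$. By continuity we may choose $s_i$ so that $c_iD(s_i,S)=\bar\alpha_i$. By \eqref{eq:D} and \eqref{eq:alpha}, we then have $s_i/\log P\to1$ and $D(s_i,S)/(s_i-1)\to\frac12$. So \eqref{eq:F} gives
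\[
c_iF(s_i,S)=\bar\alpha_i+\frac{c_i}2\log(eS\log P)+o(1).
\]
Sum over $i$, and use \eqref{eq:alpha} and $\sum_ic_i=d$:
\[
C_\infty(P)\ge\frac12\log\det(P\mat M)+\frac d2\log(e\log P)-\frac d2\log\Big(1+\frac1S\Big)+o(1).
\]
Since $S$ is arbitrary, this matches the converse. Together with \eqref{eq:nofbhigh}, it proves the theorem.

\appendices
\section{Proofs of Auxiliary Results}

In this appendix $s=s^\star$ and $\xi\triangleq\log(1+P)$. The equation $D(s,P)=\Cap(P)$ reads
\begin{equation}\label{eq:sstar}
(s-1)^2=\frac{(1+sP)\,\xi}P .
\end{equation}
Since $D(2,P)<\Cap(P)$, we have $s>2$. From \eqref{eq:sstar}, $s\to2$ as $P\to0$, and $s/\log P\to1$ as $P\to\infty$.

\subsection{Comparison of the Bounds in Theorem~\ref{thm:scalar}}\label{app:gap}

Put $x\triangleq P/(1+P)$ and $y\triangleq(s-1)x$. Evaluating the expression for $\overline C$ at $s$ gives
\begin{equation}\label{eq:gap}
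\overline C(P)-\underline C(P)\le\frac{\Cap(sP)-\Cap(P)}{s-1}=\frac{x\log(1+y)}{2y}\le\frac x{2\sqrt{1+y}} .
\end{equation}
As $P\to\infty$ we have $y\to\infty$, so this tends to zero. Also,
\[
\underline C(P)=\Cap(sP)+\frac{\xi}{2(s-1)}=\tfrac12\log(P\log P)+\tfrac12+o(1).
\]

It remains to show that $z\triangleq\sqrt{1+y}$ satisfies $z\ge2x$. Equation \eqref{eq:sstar} is equivalent to $z-1/z=\sqrt{x\xi}$. So it suffices to prove that
\[
\sqrt{x\xi}\ge2x-\frac1{2x},\qquad\text{where }\xi=-\log(1-x)\ge x.
\]
For $x\le1/\sqrt2$, the right side is at most $x$, and the inequality holds. For $x\ge1/\sqrt2$, the right side is at most $2.5x-1$. The tangent of the convex function $\xi$ at $x=0.8$ gives $\xi\ge5x-2.4$. Finally,
\[
x(5x-2.4)-(2.5x-1)^2=-1.25x^2+2.6x-1
\]
is concave, and positive at both $x=1/\sqrt2$ and $x=1$. Hence \eqref{eq:gap} is at most $1/4$.

\subsection{Proof of Corollary~\ref{cor:dual}}\label{app:dual}

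Write $\phi=\phi_\infty$. By \eqref{eq:sstar} and by concavity, respectively,
\[
\underline C(P)=\Cap(sP)+\frac{(s-1)P}{2(1+sP)},\qquad
\Cap(\phi P)\le\Cap(sP)+\frac{(\phi-s)P}{2(1+sP)} .
\]
So the strict inequality follows if $\phi<2s-1$.

Equation \eqref{eq:phi} gives $\phi\le1+\log(1+P\phi)\le1+\xi+\log\phi$. Equation \eqref{eq:sstar} gives $\xi<s-2+1/s<s-\frac32$. Hence $\phi-\log\phi<s-\frac12$. If $\phi\ge2s-1$, this would imply $\phi<2\log\phi$, which is false for every $\phi>0$.

As $P\to\infty$, $C_{\rm lin}(P)=\frac12\log(P\log P)+o(1)$, so the limit $1/2$ follows from Theorem~\ref{thm:scalar}. As $P\to0$, we have $C_{\rm lin}(P)\sim P/2$ and $\underline C(P)\sim3P/2$, while $\overline C(P)\le2\Cap(2P)\le2P$.

\end{document}
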